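\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{example}[prop]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bC}{\boldsymbol C}
\newcommand{\bM}{\boldsymbol M}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Multidimensional persistent homology one grade at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chach\'olski, Scolamiero and Vaccarino showed that the homology of a compact
multifiltration of simplicial complexes is the homology of an explicit
three-term complex of free $\N^r$-graded $R[x_1,\ldots,x_r]$-modules. We give a
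short direct proof: in each grade, the kernel and the image in their complex
are the preimages of the simplicial cycles and boundaries under a single
surjection. We also shorten their classification of $R$-spans of
multifiltrations of sets, and we use a nerve to obtain a larger free complex
that computes the homology in all degrees at once.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a finite simplicial complex which is the union of subcomplexes
$F(u)$, indexed by $u$ in $\N^r$ and growing with each coordinate of $u$. Such
a family $F$ is called a {\bf compact multifiltration}. For a commutative ring
$R$, the modules $H_n(F(u),R)$ are the components of an $\N^r$-graded
$R[x_1,\ldots,x_r]$-module $\boldsymbol{H_n(F,R)}$. If every simplex has a least
grade in which it is present, then $F$ is called {\bf one critical}. Its chains
then form free modules, and this is the setting of the computations of Carlsson,
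Singh and Zomorodian~\cite{CSZ}. In general a simplex enters at several
incomparable grades and the chain modules are not free. The main theorem of
Chach\'olski, Scolamiero and Vaccarino~\cite[Proposition 5.2]{CSV} says that
$\boldsymbol{H_n(F,R)}$ is nevertheless the homology of an explicit complex
$\bA\to\bB\to\bC$ of finitely generated free modules, whose matrices have
entries $0$, $1$, $-1$ and can be written down in polynomial time. Our purpose
is to give a simpler proof of this theorem, for the same complex and for all
$r$, $n$ and $R$.

The complex serves as input to algorithms for minimal
presentations~\cite{LW,DV}. Guidolin and Landi adapt it to cell
complexes~\cite[Section 7]{GL}. For $r=2$, Bauer, Dey, Kerber, Russold and
S\"ols~\cite{BDKRS} go further and resolve the whole chain complex. These
treatments begin, as does~\cite{CSV}, by presenting or resolving the chain
modules. In~\cite{CSV} this takes several steps. Set valued functors are
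decomposed, the indecomposable multifiltrations are classified by their
supports, each is identified with a coequalizer of free functors, and the
coequalizers are transported to modules. The face maps are then lifted, and
the homology is identified by way of an intermediate complex.

We do without the decomposition theory, the classification, the coequalizers
and the intermediate complex. A basis element of $\bB$ is a simplex labelled by
a grade at which it enters. Erasing the label maps the component $\bB_u$ onto
the $n$-chains of $F(u)$, and the theorem becomes the isomorphism theorem for
this one surjection of $R$-modules. The complex is that of~\cite{CSV}, and so
is one observation that we keep: two labels below $u$ have their maximum below
$u$. It appears in the proof of~\cite[Proposition 3.10]{CSV} and underlies the
first step of Taylor's resolution~\cite{Taylor}. No result of either source is
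assumed.

Section~\ref{sec sets} begins with the only lemma we need, which says that a
simplex enters at finitely many minimal grades. We also reprove there the other
result announced in~\cite{CSV}, on sums of monomial ideals; it is not used
afterwards. The main theorem is Proposition~\ref{prop main} in
Section~\ref{sec spaces}. We end, in Section~\ref{sec nerve}, with an
independent route to a free complex, based on Dowker's theorem~\cite{Dowker}.
It involves no relations between labels and no lifting of face maps, and it
treats all degrees together. Its size bound, however, is polynomial only for
fixed $n$, so it is Section~\ref{sec spaces} that proves the theorem at full
strength.

\section{Notation}
\begin{point}
Throughout, $R$ is a commutative ring with identity and $RS$ is the free
$R$-module on a set $S$. We order $\N^r$ coordinatewise and write $\max$ for
the coordinatewise maximum. Thus $\max\{v,w\}\leq u$ if and only if $v\leq u$
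and $w\leq u$.
\end{point}

\begin{point}
A {\bf multifiltration} of sets, or of simplicial complexes, is a functor $F$
on $\N^r$ all of whose maps are injective. Since $\N^r$ is directed,
$X=\colim F$ is a directed union. We therefore regard the $F(u)$ as subsets, or
subcomplexes, of $X$, and the maps between them as inclusions. We call $F$
{\bf compact} if $X$ is finite.
\end{point}

\begin{point}\label{point free}
A {\bf graded module} is an $\N^r$-graded $R[x_1,\ldots,x_r]$-module $\bM$. It
amounts to a family of $R$-modules $\bM_u$ with compatible maps
$x^{u'-u}\colon\bM_u\to\bM_{u'}$ for $u\leq u'$. A homomorphism $f$ is a family
of $R$-linear maps $f_u$ commuting with these. Suppose that each element of a
set $S$ has been given a grade in $\N^r$. The {\bf free} graded module on $S$
has components
\[\bM_u=R\{e\in S\mid \text{the grade of $e$ is}\leq u\},\]
and its maps are the inclusions. A homomorphism out of it is defined by
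choosing, for each $e$ in $S$, an element of the target of the same grade as
$e$. In this notation monomial factors are not written, and matrices have
entries in $R$.
\end{point}

\begin{point}
For a simplicial complex $X$ we fix a total order of the vertices, and we use it
for all subcomplexes. For $n\geq0$ the set of $n$-simplices is $X_n$, and
$X_{-1}=\emptyset$. The boundary $\partial\colon RX_n\to RX_{n-1}$ is zero for
$n=0$ and is $\sum_i(-1)^id_i$ otherwise, where $d_i$ omits the $i$-th vertex.
For a multifiltration $F$, the graded module $\boldsymbol{H_n(F,R)}$ has
components $H_n(F(u),R)$ and maps induced by the inclusions.
\end{point}

\section{Multifiltrations with values in Sets}\label{sec sets}
Let $F$ be a multifiltration of sets with union $X$. For $a$ in $X$, put
$\supp(a):=\{u\in\N^r\mid a\in F(u)\}$ and let $\gen(a)$ be the set of minimal
elements of $\supp(a)$. The finiteness in the next statement is Dickson's
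lemma~\cite{Dickson}, and we include its usual proof.

\begin{lemma}\label{lem gen}
The set $\gen(a)$ is finite, and $a\in F(u)$ if and only if $v\leq u$ for some
$v$ in $\gen(a)$.
\end{lemma}
\begin{proof}
If there is such a $v$, then $a\in F(v)\subset F(u)$. Conversely, if
$a\in F(u)$, take $v\leq u$ in $\supp(a)$ with the least sum of coordinates.

Every sequence in $\N$ has a non-decreasing subsequence: repeatedly pick a
least term among those after the previous pick. Applying this to each
coordinate in turn shows that an infinite subset of $\N^r$ has two distinct
comparable elements. The set $\gen(a)$ has none.
\end{proof}

This lemma is all that Section~\ref{sec spaces} requires. Before going on we
treat the {\bf $R$-span} $\boldsymbol{RF}$, the graded module with components
$RF(u)$. The uniqueness statement below is proved for compact multifiltrations
in~\cite[4.1, 4.2]{CSV}, by induction on the number of summands. We read off
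the multiplicities from a subquotient instead, in the manner of the functorial
filtrations used in~\cite{CB}. Compactness is then not needed.

\begin{prop}\label{prop span}
Let $R\neq0$. Up to isomorphism, the $R$-spans of multifiltrations of sets are
exactly the direct sums of monomial ideals. The isomorphism type of
$\boldsymbol{RF}$ determines that of $F$, as well as the non-zero ideals in
such a sum and their multiplicities.
\end{prop}
\begin{proof}
Let $I_a$ be the ideal spanned by the $x^u$ with $u\in\supp(a)$. Sending
$a\in F(u)$ to $x^u\in I_a$ identifies $\boldsymbol{RF}$ with
$\bigoplus_{a\in X}I_a$. Any family of non-zero monomial ideals $I_a$ arises in
this way, from $F(u):=\{a\mid x^u\in I_a\}$.

It remains to recover from $\boldsymbol{RF}$, for each non-empty
$U\subset\N^r$, the cardinality of $\{a\mid\supp(a)=U\}$. Inside
$\colim_u RF(u)=RX$ form the submodules
\[P:=\bigcap_{u\in U}RF(u)=R\{a\mid U\subset\supp(a)\},\qquad
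Q:=\sum_{u\notin U}RF(u)=R\{a\mid\supp(a)\not\subset U\}.\]
The module $P/(P\cap Q)$ is an isomorphism invariant of $\boldsymbol{RF}$, and
it is free on $\{a\mid\supp(a)=U\}$. Its rank, which is well defined over a
non-zero commutative ring, is the required cardinality.
\end{proof}

\section{Multifiltrations with values in Spaces}\label{sec spaces}
Let $F$ be a compact multifiltration of simplicial complexes with union $X$,
and let $n\geq0$. The simplices form a multifiltration of sets, so each simplex
$\sigma$ has a finite set $\gen(\sigma)$. Define three finitely generated free
graded modules by listing their bases:
\begin{itemize}
\item $\bC$ has basis $X_{n-1}$, placed in grade $0$.
\item $\bB$ has a basis element $[\sigma,v]$ of grade $v$ for each $\sigma$ in
$X_n$ and $v$ in $\gen(\sigma)$.
\item $\bA$ has a basis element $[\tau,v]$ of grade $v$ for each $\tau$ in
$X_{n+1}$ and $v$ in $\gen(\tau)$. It also has a basis element $[\sigma,v,w]$
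of grade $\max\{v,w\}$ for each $\sigma$ in $X_n$ and each pair $v\neq w$ in
$\gen(\sigma)$, written in lexicographical order.
\end{itemize}
For $\sigma$ in $F(u)_n$, put $s_u(\sigma):=[\sigma,w]$, where $w$ is the
lexicographically first element of $\gen(\sigma)$ with $w\leq u$. It exists by
Lemma~\ref{lem gen}. Extend $s_u$ to an $R$-linear map $RF(u)_n\to\bB_u$, and
define $\bA\xrightarrow{f}\bB\xrightarrow{g}\bC$ by
\[f[\sigma,v,w]:=[\sigma,v]-[\sigma,w],\qquad
f[\tau,v]:=s_v(\partial\tau),\qquad
g[\sigma,v]:=\partial\sigma.\]
The middle formula makes sense because the faces of $\tau$ lie in $F(v)$. Each
right-hand side lies in the grade of the basis element on the left, so $f$ and
$g$ are homomorphisms (see~\ref{point free}).

This is the sequence of~\cite[Section 5]{CSV}. There $\bA$, $\bB$ and $\bC$ are
written $\boldsymbol{R\mathcal KF_n}\oplus\boldsymbol{R\mathcal GF_{n+1}}$,
$\boldsymbol{R\mathcal GF_n}$ and $\boldsymbol{RD_{n-1}}$, and our three
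formulas are the maps $\pi_0-\pi_1$, $\sum(-1)^i\overline{d_i}$ and
$\sum(-1)^j\alpha_j$.

\begin{prop}\label{prop main}
We have $gf=0$, and the assignment $[\sigma,v]\mapsto\sigma$ induces an
isomorphism of graded modules $\ker g/\im f\cong\boldsymbol{H_n(F,R)}$.
\end{prop}
\begin{proof}
Fix $u$ in $\N^r$, and let $\mathrm{Bd}\subset\mathrm{Cyc}\subset RF(u)_n$ be
the boundaries and the cycles of $F(u)$. Define $p\colon\bB_u\to RF(u)_n$ by
$p[\sigma,v]:=\sigma$. It is onto, since $ps_u=\mathrm{id}$. We claim that
\[\ker g_u=p^{-1}(\mathrm{Cyc})\qquad\text{and}\qquad
\im f_u=p^{-1}(\mathrm{Bd}).\]

The first equality holds because $g_u=\partial p$. For the second, note that
$pf[\sigma,v,w]=0$ and $pf[\tau,v]=\partial\tau$. By Lemma~\ref{lem gen}, the
simplices $\tau$ for which some $[\tau,v]$ lies in $\bA_u$ are those of
$F(u)_{n+1}$. Hence $p(\im f_u)=\mathrm{Bd}$, and it suffices to show
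$\ker p\subset\im f_u$. Take $[\sigma,v]$ in $\bB_u$ and write
$s_u(\sigma)=[\sigma,w]$. Since $\max\{v,w\}\leq u$, the difference
$[\sigma,v]-[\sigma,w]$ lies in $\im f_u$. By linearity $b-s_up(b)$ lies in
$\im f_u$ for every $b$ in $\bB_u$. The case $p(b)=0$ proves the claim.

It follows that $\im f_u\subset\ker g_u$ and that the surjection $p$ induces an
isomorphism $\ker g_u/\im f_u\cong\mathrm{Cyc}/\mathrm{Bd}=H_n(F(u),R)$. The
formula for $p$ does not involve $u$, so these isomorphisms commute with the
maps induced by $u\leq u'$.
\end{proof}

The remaining assertions of the theorem can be read from the formulas for $f$
and $g$. The columns of their matrices are as follows, all other entries being
zero:
\begin{itemize}
\item The column of $[\sigma,v,w]$ has $1$ in row $[\sigma,v]$ and $-1$ in row
$[\sigma,w]$.
\item The column of $[\tau,v]$ has $(-1)^i$ in row $s_v(d_i\tau)$, for
$0\leq i\leq n+1$. These rows are distinct because the faces $d_i\tau$ are.
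\item If $n>0$, the column of $[\sigma,v]$ has $(-1)^j$ in row $d_j\sigma$, for
$0\leq j\leq n$. If $n=0$, then $\bC=0$.
\end{itemize}
Suppose $F$ is given by listing, for each simplex $\sigma$, the set
$\gen(\sigma)$ or any finite subset of $\supp(\sigma)$ containing it. Let $m$
be the total number of listed pairs of a simplex and a grade. Pairwise
comparisons remove the non-minimal grades. The ranks of $\bB$ and $\bC$ are at
most $m$, and that of $\bA$ is at most $m+\binom m2$. Finding a column and its
grade takes one maximum or at most $n+2$ passes through the list. The matrices
are therefore obtained in time polynomial in the size of the input, with an
exponent independent of $n$ and $r$.

The proof also shows that $s_u$ induces the inverse isomorphism in grade $u$.
The maps $s_u$ need not commute with the inclusions, which is why it pays to
work one grade at a time.

\begin{example}
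Let $r=2$ and $n=0$, and let $X$ be an edge $\tau$ with vertices $a<b$, where
\[\gen(a)=\{(0,1),(1,0)\},\quad \gen(b)=\{(0,0)\},\quad
\gen(\tau)=\{(0,2),(2,0)\}.\]
Then $\bC=0$, and $\boldsymbol{H_0(F,R)}$ is the cokernel of the following
matrix, whose first column has grade $(1,1)$:
\[\begin{array}{c|ccc}
 & [a,(0,1),(1,0)] & [\tau,(0,2)] & [\tau,(2,0)]\\ \hline
{}[a,(0,1)] & 1 & -1 & 0\\
{}[a,(1,0)] & -1 & 0 & -1\\
{}[b,(0,0)] & 0 & 1 & 1
\end{array}\]
Here $s_{(1,0)}(a)=[a,(1,0)]$ but $s_{(1,1)}(a)=[a,(0,1)]$. The first column
makes the two equal in the cokernel as soon as both are present.
\end{example}

\section{Nerves of multifiltrations}\label{sec nerve}
A free complex can also be obtained by changing the multifiltration rather than
its chains. Keep $F$ and $X$ as in Section~\ref{sec spaces}. Let $E$ be the
finite set of pairs $e=(\sigma_e,v_e)$, where $\sigma_e$ is a non-empty simplex
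of $X$ and $v_e\in\gen(\sigma_e)$, and put $E(u):=\{e\in E\mid v_e\leq u\}$. By
Lemma~\ref{lem gen}, $F(u)$ is covered by the closed simplices $\sigma_e$ with
$e$ in $E(u)$. Let $N(u)$ be the {\bf nerve} of this cover: a non-empty set
$S\subset E(u)$ is a simplex of $N(u)$ if
$\bigcap_{e\in S}\sigma_e\neq\emptyset$.

A simplex $S$ of $\colim N$ lies in $N(u)$ if and only if
$\max\{v_e\mid e\in S\}\leq u$. So $N$ is one critical, and its ordinary chain
complex consists of finitely generated free graded modules, with matrix entries
$0$, $1$, $-1$.

The next proposition is a case of the functorial form~\cite{CM} of Dowker's
theorem~\cite{Dowker}; see~\cite{HS} for another use of that duality to replace
a bifiltration. We prove it using the biclique complex of Brun and
Grinberg~\cite{BG}.

\begin{prop}
For every $n$, the graded modules $\boldsymbol{H_n(F,R)}$ and
$\boldsymbol{H_n(N,R)}$ are isomorphic.
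\end{prop}
\begin{proof}
Order $X_0\sqcup E$ so that $X_0$ comes first. Let $J(u)$ consist of the
simplices of $F(u)$, the simplices of $N(u)$, and the sets $\rho\sqcup S$ where
$\rho\subset X_0$ and $S\subset E(u)$ are non-empty and $\rho\subset\sigma_e$
for all $e$ in $S$. In the last case $\rho\in F(u)$ and $S\in N(u)$, so $J(u)$
is a simplicial complex. The inclusions $F(u)\subset J(u)\supset N(u)$ are
compatible with increasing $u$. It thus suffices to show that both relative
chain complexes are acyclic.

The simplices of $J(u)$ outside $F(u)$ are the $\rho\sqcup S$ where $S$ is a
non-empty simplex of $N(u)$ and $\rho$ is any subset of the non-empty set
$\bigcap_{e\in S}\sigma_e$. Filter the relative chains by $|S|$. Each quotient
of this finite filtration is a direct sum, over $S$, of shifted augmented chain
complexes of non-empty full simplices. These are acyclic, and hence so is the
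relative chain complex.

The simplices of $J(u)$ outside $N(u)$ are the $\rho\sqcup S$ where $\rho$ is a
non-empty simplex of $F(u)$ and $S$ is any subset of
$\{e\in E(u)\mid\rho\subset\sigma_e\}$. This set is non-empty by
Lemma~\ref{lem gen}. Filtering by $|\rho|$ gives the same conclusion, the
differentials of the summands now being multiplied by $(-1)^{|\rho|}$.
\end{proof}

The three chain modules of $N$ that compute $\boldsymbol{H_n(F,R)}$ have rank
at most $|E|^{n+2}$, and they can be listed by testing the subsets of $E$ with
at most $n+2$ elements. For fixed $n$ this takes polynomial time, whatever the
number of parameters. For a single homology degree the complex of
Section~\ref{sec spaces}, whose size is at most quadratic, remains the one to
use.

\end{document}
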